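\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|_2}

\begin{document}

\title{A Short Proof of the Convergence of the Kronecker MLE\\ for High-Dimensional Non-Separable Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recent tests of covariance separability whiten matrix-variate data with the Kronecker maximum likelihood estimator (MLE). To study their power, one needs this estimator to converge even when the covariance is not separable. Sung and Hoff proved almost sure convergence in operator norm when the core covariance matrix has a partial-isotropy structure of fixed rank. Their proof relies on random quantum expanders and on a condition number theorem for operator scaling. We give a short proof that uses neither. The main step compares the extreme eigenvalues on the two sides of the likelihood equations, and the only probabilistic tools are a chi-squared tail bound and nets of the sphere. The argument also removes the logarithmic factor from the rate and the restriction on the rank. The spectral equivalence of the sample covariance matrix and its core follows directly.
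\end{abstract}

\section{Introduction}\label{sec:intro}

Images, spectrograms and spatio-temporal records are naturally stored as matrices $Y_1,\ldots,Y_n\in\real^{p_1\times p_2}$. Their covariance matrix $\Sigma$ has order $p=p_1p_2$, which is often comparable to $n$, and so it is common to fit a separable model $\Sigma_2\otimes\Sigma_1$. Whether or not this model is correct, $\Sigma$ decomposes into a best separable approximation $K$ and a core $C$, and $\Sigma$ is separable exactly when $C=I_p$ \cite{hoff}. Sung and Hoff \cite{sung} and Masak, Mayrhofer and Radoji\v{c}i\'c \cite{masak} use this to test separability: they whiten the data by the Kronecker MLE $\hat K$ and then test for sphericity.

The asymptotic theory of these tests depends on $\hat K$ being close to $K$. Under the alternative, this is taken as an assumption in \cite{masak}. The central convergence result of Sung and Hoff, Theorem~2 of \cite{sung}, establishes it for Gaussian data whose core is a fixed-rank perturbation of a multiple of $I_p$, in the regime $p_1,p_2\asymp\sqrt n$. That theorem underlies their spectral equivalence between the sample covariance matrix and its core, and it is the theorem we reprove here.

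Existing proofs of such bounds are indirect. For separable $\Sigma$, Franks, Oliveira, Ramachandran and Walter \cite{franks} show that the sample defines a quantum expander. They then apply a theorem of Kwok, Lau and Ramachandran \cite{klr}, which controls operator scaling by following a gradient flow. Sung and Hoff extend this route to non-separable $\Sigma$, which requires moment estimates for several sums of random Kronecker products. He and Cheng \cite{he} remove the logarithmic loss of \cite{franks} in the separable case, by combining the expander estimate with geodesic convexity, Kirszbraun's extension theorem and Gaussian concentration. Their argument uses the invariance of the whitened sample under row and column rotations, which a non-separable core lacks in general.

Two other lines of work are close to ours. Lower bounds of ``pseudorandom'' type were used to control scaling problems in \cite{kllr,thesis}. In particular, Lau and Ramachandran \cite{lau} obtain a logarithm-free bound for frame scaling under a condition called $\infty$-expansion, again through a gradient flow, and note that their analysis lifts to operator scaling. Separately, strict positivity is a classical route to existence and uniqueness of scalings, through the work of Sinkhorn \cite{sinkhorn} and through Birkhoff's contraction theorem \cite{birkhoff,georgiou}.

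Our observation is that, when $p_1,p_2\asymp\sqrt n$, strict positivity is easy to verify and is enough for the error bound. The sample covariance matrix $S$ may be singular. However, the product vectors $v\otimes u$ depend on only $p_1+p_2\ll n$ parameters, so $S$ is bounded below on them with high probability. Given this lower bound, a comparison of extreme eigenvalues in the likelihood equations bounds the error of $\hat K$ in a few lines. The comparison is a matrix version of the familiar maximum--minimum argument for Markov chains under Doeblin's condition. What we contribute is this use of it, which replaces all of the expander and scaling machinery.

Section~\ref{sec:prelim} fixes notation and recalls the likelihood equations. Section~\ref{sec:det} gives the deterministic error bound. Section~\ref{sec:conv} states the convergence theorem and its consequences, and Section~\ref{sec:disc} discusses their scope. The proofs are in the Appendix. They use no result of \cite{sung}, and their only outside inputs are the two standard facts in Lemma~\ref{lem:tools}.

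\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ for the eigenvalues of a symmetric matrix $M$, and $\preceq$ for the positive semidefinite order. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a vector and the operator norm of a matrix. Let $p_{\min}=\min\{p_1,p_2\}$ and $p_{\max}=\max\{p_1,p_2\}$. Given the data, put $y_i=\mathrm{vec}(Y_i)$ and $S=n^{-1}\sum_iy_iy_i^\top$. Note that $(v\otimes u)^\top y_i=u^\top Y_iv$.

\subsection{Kronecker MLE and Core Covariance Matrices}
The Kronecker MLE $\hat K$ minimizes
\[
d(K;S)=\tr(K^{-1}S)+\log|K|
\]
over $K=K_2\otimes K_1$, where $K_j$ is a $p_j\times p_j$ positive definite matrix. Define the order-preserving linear maps
\[
\Phi(X)=\frac1{np_2}\sum_{i=1}^nY_iXY_i^\top,\qquad \Psi(X)=\frac1{np_1}\sum_{i=1}^nY_i^\top XY_i .
\]
Setting the derivatives of $d$ in $K_1$ and $K_2$ to zero shows that every minimizer solves the \emph{likelihood equations}
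\begin{equation}\label{eq:lik}
K_1=\Phi(K_2^{-1}),\qquad K_2=\Psi(K_1^{-1}).
\end{equation}
These equations are equivariant. If each $Y_i$ is replaced by $G_1Y_iG_2^\top$ with $G_1,G_2$ invertible, then each solution $(K_1,K_2)$ is replaced by $(G_1K_1G_1^\top,G_2K_2G_2^\top)$.

The separable component of a population covariance matrix $\Sigma$ is the minimizer $K$ of $d(\cdot\,;\Sigma)$, and its core is $C=K^{-1/2}\Sigma K^{-1/2}$ \cite{hoff}. The sample core is $\hat C=\hat K^{-1/2}S\hat K^{-1/2}$. By equivariance we assume $K=I_p$ throughout, so that $\Sigma=C$. For general $K$, our bounds on $\hat K-I_p$ are bounds on $K^{-1/2}\hat KK^{-1/2}-I_p$.

If $Y$ has mean zero and its covariance is a core, the population version of \eqref{eq:lik} reads
\begin{equation}\label{eq:core}
\bbE[YY^\top]=p_2I_{p_1},\qquad \bbE[Y^\top Y]=p_1I_{p_2}.
\end{equation}
This is the only property of a core that we use, and we call any positive semidefinite $C$ that satisfies it a core. In particular, $I_p$ is a core, and convex combinations of cores are cores.

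\section{Kronecker MLE of a Balanced and Positive Sample}\label{sec:det}

This section involves no probability. We isolate two properties of the data.

\begin{definition}
The sample is \emph{$\epsilon$-balanced} if $\norm{\Phi(I_{p_2})-I_{p_1}}\le\epsilon$ and $\norm{\Psi(I_{p_1})-I_{p_2}}\le\epsilon$. It is \emph{$\theta$-positive} if, for all unit vectors $u\in\real^{p_1}$ and $v\in\real^{p_2}$,
\[
(v\otimes u)^\top S(v\otimes u)=\frac1n\sum_{i=1}^n(u^\top Y_iv)^2\ge\theta .
\]
\end{definition}

Balance says that the identity nearly solves \eqref{eq:lik}. Positivity ensures that it is then near the exact solution.

\begin{prop}\label{prop:det}
Let $0<\theta\le1$ and $0\le\epsilon\le\theta/4$. If the sample is $\epsilon$-balanced and $\theta$-positive, then the Kronecker MLE exists, is unique, and satisfies
\[
\|\hat K-I_p\|_2\le 11\,\epsilon/\theta .
\]
\end{prop}

To see why this holds, consider the product of the smallest eigenvalue of $K_1$ and the largest eigenvalue of $K_2$. The second equation in \eqref{eq:lik} makes this product at most $1+\epsilon$. The first makes it at least $1-\epsilon$, and positivity improves this by $\theta$ times the excess of the largest eigenvalue of $K_2$ over its harmonic mean, taken relative to that mean. This excess is therefore at most $2\epsilon/\theta$.

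No upper bound on $(v\otimes u)^\top S(v\otimes u)$ is required. This matters because spikes in the core can make that quantity diverge, in which case Birkhoff's contraction ratio is of little help.

\section{High-Dimensional Convergence under a Non-Separable Core}\label{sec:conv}

\subsection{Almost Sure Convergence of the Estimator}
Gaussian samples are balanced and positive with high probability. This gives the following bound for an arbitrary positive definite core.

\begin{thm}\label{thm:main}
Let $y_1,\ldots,y_n$ be i.i.d.\ $N_p(0,C)$, where $C$ is a core and $C\succeq\lambda I_p$ for some $\lambda\in(0,1]$. Put
\[
\kappa=\min\left\{\frac{\norm{C}}{p_{\min}},\ \frac1{p_{\min}}+1-\lambda\right\}.
\]
For every $0<\epsilon\le\lambda/32$, the Kronecker MLE exists, is unique, and satisfies $\|\hat K-I_p\|_2\le88\,\epsilon/\lambda$, except on an event of probability at most
\begin{equation}\label{eq:fail}
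4\cdot9^{p_{\max}}\exp\left(-\frac{n\epsilon^2}{32\kappa}\right)+2\left(24\sqrt{p/\lambda}\right)^{p_1+p_2}\exp\left(-\frac n{32}\right).
\end{equation}
\end{thm}

We now specialize to the proportional regime, where $p_1$, $p_2$, $C$ and $\lambda$ vary with $n$.

\begin{cor}\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, suppose that
\[
\tau^{-1}<p_j/\sqrt n<\tau\quad(j=1,2),\qquad \lambda\ge\lambda_0,\qquad 1-\lambda\le Ln^{-\alpha}
\]
for constants $\tau>1$, $\lambda_0,L>0$ and $\alpha\ge0$. Let $\delta_*=\min\{(\alpha+1/2)/2,\,1/2\}$.
\begin{itemize}
\item[(I)] Fix $\delta\in(0,\delta_*)$. There is an $n_0$, depending only on $\delta$ and the constants above, such that for $n\ge n_0$ we have $\|\hat K-I_p\|_2\le(88/\lambda_0)\,n^{-\delta}$ with probability at least
\[
1-4\exp\left(-\frac{n^{1-2\delta}p_{\min}}{128}\right)-4\exp\left(-\frac{n^{1+\alpha-2\delta}}{128L}\right)-2\exp\left(-\frac n{64}\right).
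\]
\item[(II)] Almost surely, $\|\hat K-I_p\|_2=O(n^{-\delta_*})$. If $\norm{C}=O(1)$, the rate is $O(n^{-1/2})$ for every $\alpha$.
\end{itemize}
\end{cor}

Corollary~\ref{cor:rate} contains Theorem~2 of \cite{sung}. That theorem concerns the model
\begin{equation}\label{eq:model}
Y_i=\sqrt{1-\lambda}\sum_{l=1}^rz_{il}A_l+\sqrt\lambda\,E_i ,
\end{equation}
where the $z_{il}$ and the entries of the $E_i$ are independent standard normal variables. There $r$ is fixed, $1-\lambda\asymp n^{-\alpha}$, and $AA^\top$ is a rank-$r$ core for $A=[\mathrm{vec}(A_1),\ldots,\mathrm{vec}(A_r)]$. The covariance $C=(1-\lambda)AA^\top+\lambda I_p$ is then a core with $C\succeq\lambda I_p$, so the corollary applies.

For the same dimensions and the same range of $\delta$, Sung and Hoff obtain the error $O(n^{-\delta}\log n)$ and almost sure convergence. Their failure probability consists of three terms of the form in (I), with leading factors $6$ and unspecified constants in the exponents, and three further terms. Their sample size condition, that $n$ exceed a constant times $p_{\max}/p_{\min}$, implies $n\ge n_0$ once that constant is $n_0$. Thus we recover their statement without the logarithm, the three further terms, or the assumption on the rank.

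The bound $\lambda\ge\lambda_0$ is not displayed in \cite{sung}. It holds automatically for large $n$ when $\alpha>0$, and it holds when $\alpha=0$ and $\lambda$ is constant. Section~\ref{sec:nec} shows that their conclusion is false if $\lambda$ may tend to zero without restriction.

\subsection{Spectral Equivalence of the Sample Covariance Matrix and Its Core}
The bound on $\hat K$ transfers to every eigenvalue of the sample core.

\begin{cor}\label{cor:spec}
Under the assumptions of Corollary~\ref{cor:rate}, almost surely and uniformly in $1\le j\le p$,
\[
|\lambda_j(\hat C)-\lambda_j(S)|\le O(n^{-\delta_*})\,\lambda_j(S).
\]
If $\norm{C}=O(1)$, then $n^{-\delta_*}$ may be replaced by $n^{-1/2}$.
\end{cor}

When $\norm S$ is bounded in probability, this is the spectral equivalence of \cite[Section~4.3]{sung} for Gaussian data. Because the bound is relative, it also applies to diverging spikes.

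\subsection{Necessity of a Lower Bound on the Core}\label{sec:nec}
The next result is not used in the proofs of the preceding ones. It explains why $\lambda$ appears in them.

\begin{prop}\label{prop:nec}
There exist $\omega>0$ and a sequence of models \eqref{eq:model} with $r=2$, $p_j/\sqrt n\to1$ and $0<\lambda\to0$, such that $\bbP(\|\hat K-I_p\|_2\le\omega)\le1/2$ for all large $n$.
\end{prop}

\section{Discussion}\label{sec:disc}
We have derived the convergence of the Kronecker MLE from two properties of the sample, each checked one direction at a time. Since the rank of the perturbation plays no role, the result covers dense alternatives as well as spiked ones. For Gaussian data with $p_1,p_2\asymp\sqrt n$, $\norm K$ bounded and the core bounded below, it verifies the consistency assumption (A4) of \cite{masak}. Normality enters only through the tail bound \eqref{eq:chi}.

The method has two limitations. First, our verification of positivity needs $n$ to be at least of order $(p_1+p_2)\log p$. This costs nothing in the regime of \cite{sung}, but it does not reach the much smaller sample sizes treated in \cite{franks,he} for separable $\Sigma$. Second, we do not address the Tracy--Widom limit in Theorem~3 of \cite{sung}. That statement takes a convergence rate for $\hat K$ as a hypothesis. Corollary~\ref{cor:rate} supplies the hypothesis for Gaussian data, but an error of order $n^{-1/2}$ does not by itself control fluctuations of order $n^{-2/3}$.

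\section*{Appendix}
\appendix
\counterwithin{lemma}{section}

Appendices~\ref{app:det} and~\ref{app:conv} contain the complete proof of the convergence theorem and its corollaries. Appendix~\ref{app:nec} contains the example behind Proposition~\ref{prop:nec}.

\section{Proofs of the Theoretical Results}

\subsection{Proof of the Result from Section \ref{sec:det}}\label{app:det}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:det}}]
\emph{Error bound.} Let $K=K_2\otimes K_1$ be any positive definite solution of \eqref{eq:lik}. Rescale the factors, which changes neither $K$ nor the equations, so that $\tr(K_2^{-1})=p_2$. Let $a_j$ and $b_j$ be the smallest and largest eigenvalues of $K_j$. Then $a_2\le1\le b_2$.

Expanding $X\succeq0$ in its eigenvectors and using positivity gives
\[
\Phi(X)\succeq\theta\,\frac{\tr X}{p_2}\,I_{p_1}.
\]
Apply this to $X=K_2^{-1}-b_2^{-1}I_{p_2}$ and to $X=a_2^{-1}I_{p_2}-K_2^{-1}$. Since $\Phi(K_2^{-1})=K_1$ and the sample is balanced,
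\[
\frac{1-\epsilon}{b_2}+\theta\Big(1-\frac1{b_2}\Big)\le a_1,\qquad b_1\le\frac{1+\epsilon}{a_2}-\theta\Big(\frac1{a_2}-1\Big).
\]
On the other hand, $K_2=\Psi(K_1^{-1})$ lies between $\Psi(I_{p_1})/b_1$ and $\Psi(I_{p_1})/a_1$. Hence $a_2\ge(1-\epsilon)/b_1$ and $b_2\le(1+\epsilon)/a_1$. Together, these four inequalities give
\begin{equation}\label{eq:key}
\begin{aligned}
1-\epsilon+\theta(b_2-1)&\le a_1b_2\le1+\epsilon,\\
1-\epsilon&\le b_1a_2\le1+\epsilon-\theta(1-a_2).
\end{aligned}
\end{equation}
Thus $a_1b_2$ and $b_1a_2$ lie in $[1-\epsilon,1+\epsilon]$, and both $b_2-1$ and $1-a_2$ are at most $\eta:=2\epsilon/\theta\le1/2$. It follows that $b_2/a_2\le(1+\eta)/(1-\eta)\le1+4\eta$. The extreme eigenvalues of $K$ therefore satisfy
\[
b_1b_2=(b_1a_2)\frac{b_2}{a_2}\le(1+\epsilon)(1+4\eta)\le1+\frac{11\epsilon}\theta,\qquad
a_1a_2=(a_1b_2)\frac{a_2}{b_2}\ge\frac{1-\epsilon}{1+4\eta}\ge1-\frac{9\epsilon}\theta .
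\]

\emph{Existence.} A separable $K$ has an orthonormal eigenbasis of product vectors, so positivity gives
\[
d(K;S)\ge\sum_{j=1}^p\Big(\frac{\theta}{\lambda_j(K)}+\log\lambda_j(K)\Big).
\]
Each summand is bounded below and tends to infinity as $\lambda_j(K)$ tends to $0$ or $\infty$. A minimizing sequence therefore has its eigenvalues in a compact subset of $(0,\infty)$. After normalizing $\norm{K_2}=1$, both factors converge along a subsequence to positive definite limits, and these give a minimizer.

\emph{Uniqueness.} Let $K=K_2\otimes K_1$ and $K'$ be minimizers. By \eqref{eq:lik}, the sample $K_1^{-1/2}Y_iK_2^{-1/2}$ is $0$-balanced, and it is $\theta'$-positive for $\theta'=\min\{1,\theta/\norm K\}$. By equivariance, $K^{-1/2}K'K^{-1/2}$ solves the likelihood equations of this sample. The error bound with $\epsilon=0$ now gives $K'=K$.
\end{proof}

\subsection{Proofs of the Convergence Results from Section \ref{sec:conv}}\label{app:conv}

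We first record the two standard tools.

\begin{lemma}\label{lem:tools}
\begin{itemize}
\item[(a)] {\upshape\cite[Lemma~1]{lm}} Let $g_j$ be independent standard normal variables and let $w_j\ge0$. For $t>0$,
\[
\bbP\Big(\Big|\sum_jw_j(g_j^2-1)\Big|\ge2\norm w\sqrt t+2t\max_jw_j\Big)\le2e^{-t}.
\]
\item[(b)] {\upshape\cite[Lemmas~5.2 and~5.4]{vershynin}} For $\rho>0$, the unit sphere of $\real^q$ has a $\rho$-net with at most $(1+2/\rho)^q$ points. If $\mathcal N$ is a $1/4$-net and $M$ is symmetric, then $\norm M\le2\max_{u\in\mathcal N}|u^\top Mu|$.
\end{itemize}
\end{lemma}

We use (a) in the following form. If $x_1,\ldots,x_n$ are i.i.d.\ $N(0,V)$ with $V\ne0$, and $0<s\le1$, then
\begin{equation}\label{eq:chi}
\bbP\left(\Big|\frac{\sum_i\norm{x_i}^2}{n\tr V}-1\Big|>s\right)\le2\exp\left(-\frac{ns^2\tr V}{8\norm V}\right).
\end{equation}
Indeed, the weights here sum to $1$ and have maximum $m=\norm V/(n\tr V)$, so $\norm w\le\sqrt m$. Taking $t=s^2/(8m)$ makes the threshold in (a) at most $s/\sqrt2+s^2/4<s$.

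\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Proposition~\ref{prop:det}, it suffices to show that the sample is $\epsilon$-balanced and $(\lambda/8)$-positive outside an event of probability at most \eqref{eq:fail}.

\emph{Balance.} Fix a unit vector $u\in\real^{p_1}$. Then $u^\top\Phi(I_{p_2})u=(np_2)^{-1}\sum_i\|Y_i^\top u\|_2^2$, and $Y_i^\top u$ has covariance
\[
V=(I_{p_2}\otimes u)^\top C(I_{p_2}\otimes u).
\]
We have $\lambda I_{p_2}\preceq V\preceq\norm CI_{p_2}$, and $\tr V=p_2$ by \eqref{eq:core}. Hence also $\norm V\le p_2-(p_2-1)\lambda$, and so $\norm V/\tr V\le\kappa$. Apply \eqref{eq:chi} with $s=\epsilon/2$ at each point of a $1/4$-net. By Lemma~\ref{lem:tools}(b),
\[
\bbP\big(\norm{\Phi(I_{p_2})-I_{p_1}}>\epsilon\big)\le2\cdot9^{p_1}\exp\big(-n\epsilon^2/(32\kappa)\big).
\]
The same argument applies to $\Psi$. This accounts for the first term of \eqref{eq:fail}.

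\emph{Positivity.} For fixed unit vectors $u$ and $v$, the variables $u^\top Y_iv$ are i.i.d.\ centered normal with variance at least $\lambda$. By \eqref{eq:chi} with $s=1/2$,
\begin{equation}\label{eq:point}
\|S^{1/2}(v\otimes u)\|_2\ge\sqrt{\lambda/2}
\end{equation}
except with probability $2e^{-n/32}$. Take $\rho$-nets of the two unit spheres, with $\rho=\sqrt{\lambda/p}\,/8$. They give at most $(3/\rho)^{p_1+p_2}$ pairs, so \eqref{eq:point} holds at all these pairs except with probability at most the second term of \eqref{eq:fail}.

Every unit product vector is within $2\rho$ of the product vector of such a pair. If the sample is balanced, then $\norm S\le\tr S=p_2\tr\Phi(I_{p_2})\le2p$. Consequently, for all unit vectors $u$ and $v$,
\[
\|S^{1/2}(v\otimes u)\|_2\ge\sqrt{\lambda/2}-2\rho\sqrt{2p}=\sqrt{\lambda/8}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:rate}}]
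Since $(p_1+p_2)\log(24\sqrt{p/\lambda})=O(\sqrt n\log n)$, the second term of \eqref{eq:fail} is at most $2e^{-n/64}$ for large $n$. Also, $\kappa\le2\max\{1/p_{\min},Ln^{-\alpha}\}$.

For (I), take $\epsilon=n^{-\delta}$, which is at most $\lambda/32$ for large $n$. Then
\[
\frac{n\epsilon^2}{32\kappa}\ge\frac{m_n}{64},\qquad m_n:=\min\{n^{1-2\delta}p_{\min},\ n^{1+\alpha-2\delta}/L\}.
\]
The condition $\delta<\delta_*$ gives $m_n/\sqrt n\to\infty$, so $9^{p_{\max}}\le e^{m_n/128}$ for large $n$. The first term of \eqref{eq:fail} is then at most $4e^{-m_n/128}$, which proves (I).

For (II), take $\epsilon=10\sqrt{\kappa p_{\max}/n}$. This is $O(n^{-\delta_*})$, and it is $O(n^{-1/2})$ if $\norm C=O(1)$. The first term of \eqref{eq:fail} is at most $4e^{-0.9p_{\max}}$. Both terms are thus summable in $n$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:spec}}]
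Let $\omega=\|\hat K-I_p\|_2$, which is almost surely less than $1$ for large $n$. The eigenvalues of $\hat C$ are the min-max values of $x^\top Sx/x^\top\hat Kx$. Hence
\[
\frac{\lambda_j(S)}{1+\omega}\le\lambda_j(\hat C)\le\frac{\lambda_j(S)}{1-\omega},
\]
and the claim follows from Corollary~\ref{cor:rate}(II).
\end{proof}

\subsection{Proof of the Result from Section \ref{sec:nec}}\label{app:nec}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nec}}]
Let $H_j$ be the space of real homogeneous polynomials of degree $j$ in $(x_1,x_2)$. Give it the Fischer inner product, in which the monomials $x_1^ax_2^b/\sqrt{a!\,b!}$ are orthonormal. This inner product is invariant under orthogonal changes of variables. Put $m=\lceil\sqrt n\rceil$, $p_1=m+1$ and $p_2=m$, and let $A_l:H_{m-1}\to H_m$ be multiplication by $x_l$. Then $A_l^\top=\partial_l$, and Euler's identity gives $\sum_lA_lA_l^\top=p_2I$ and $\sum_lA_l^\top A_l=p_1I$. So $AA^\top$ is a rank-$2$ core.

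We first show that the equations
\begin{equation}\label{eq:G}
G_1=\frac1{p_2}\sum_lA_lG_2^{-1}A_l^\top,\qquad G_2=\frac1{p_1}\sum_lA_l^\top G_1^{-1}A_l
\end{equation}
force $G_2\otimes G_1=I_p$. Let $b$ be the largest eigenvalue of $G_1$ and $a$ the smallest eigenvalue of $G_2$, with eigenspaces $U$ and $V$. The equations give $b\le1/a$ and $a\ge1/b$, so $ab=1$ and
\[
bI-G_1=\frac1{p_2}\sum_lA_l(a^{-1}I-G_2^{-1})A_l^\top,\qquad G_2-aI=\frac1{p_1}\sum_lA_l^\top(G_1^{-1}-b^{-1}I)A_l .
\]
All summands are positive semidefinite, so $A_l^\top U\subseteq V$ and $A_lV\subseteq U$. Thus $U$ is invariant under each $x_l\partial_{l'}$. It contains a monomial, because $x_1\partial_1$ has simple spectrum. Applying $x_1\partial_2$ and $x_2\partial_1$ shows that it contains every monomial. Hence $G_1=bI$ and $G_2=b^{-1}I$.

Now consider \eqref{eq:model} with $\lambda=0$. Let $w_1\ge w_2>0$ be the eigenvalues of $W=(n^{-1}\sum_iz_{il}z_{il'})_{l,l'}$, and change variables orthogonally so that $W$ is diagonal. Let $D_j$ act on $H_j$ by the substitution $x_l\mapsto\sqrt{w_l}\,x_l$, so that $\sqrt{w_l}A_l=D_mA_lD_{m-1}^{-1}$. By equivariance, \eqref{eq:lik} reduces to \eqref{eq:G}. Its only solution is therefore $D_{m-1}^{-2}\otimes D_m^2$, which has condition number $(w_1/w_2)^{2m-1}$. By the central limit theorem for $W$, the logarithm of this number converges in distribution to an almost surely positive random variable.

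For $\omega\in(0,1)$, let $F_\lambda$ be the event that \eqref{eq:lik} has a solution with $\norm{K-I_p}\le\omega$, where the same $z_{il}$ and $E_i$ are used for every $\lambda$. By the preceding paragraph, we can fix $\omega$ so that $\bbP(F_0)\le1/4$ for all large $n$. For fixed $n$, if $F_\lambda$ occurs along a sequence $\lambda\downarrow0$, then $F_0$ occurs by compactness. Hence $\limsup_{\lambda\downarrow0}\bbP(F_\lambda)\le1/4$, and we may choose $\lambda\in(0,1/n)$ with $\bbP(F_\lambda)\le1/2$.
\end{proof}

\end{document}
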